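# Short proofs of the Erdős–Szekeres theorems for $k$-flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Kalai and Pór proved that every large family of $k$-flats in general position in $\mathbb R^d$ contains $n$ flats in convex position, and that non-convex families exist. We give short, self-contained proofs of both theorems. The first follows, for every $k$, from one pigeonhole lemma on affine functions. The second, together with its stronger version for nets in the Grassmannian, follows from an explicit family built from the cross-polytope.

## 1. Introduction

We use the definitions of [1]. Let $0\le k<d$ and write $[n]=\{1,\dots,n\}$.

A finite family of $k$-flats $U_i$ in $\mathbb R^d$ is in *convex position* if there is a $d$-dimensional polytope $P$ such that every $U_i\cap P$ is a $k$-dimensional face of $P$. *General position* means the following.

* For $k\le d-2$: some $(d-k)$-flat $A$ meets each $U_i$ in a single point $a_i$, no three of these points are collinear, and they affinely span $A$. In particular, the $a_i$ are distinct.
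* For $k=d-1$: there are at least $d$ hyperplanes, every $d$ of them meet in a single point, and these points are distinct.

Bárány, Kalai and Pór proved the following two main results [1, Theorems 1.1 and 1.2]. We state the first with an explicit bound.

**Theorem 1.** *Let $d\ge2$, $0\le k<d$ and $n\ge d-k+1$. Every family of $N>\binom{2n-4}{n-2}$ $k$-flats in general position in $\mathbb R^d$ contains $n$ flats in convex position.*

**Theorem 2.** *For $d\ge2$ and $0\le k<d$, some finite family of $k$-flats in general position in $\mathbb R^d$ is not in convex position.*

They deduce Theorem 2 from a statement about cones [1, Theorem 2.2]. The distance between two linear subspaces is the Hausdorff distance between their unit balls. A finite set of $r$-dimensional subspaces is an *$\varepsilon$-net* if every $r$-dimensional subspace is at distance less than $\varepsilon$ from one of its members. (In [1] the arcsine of this distance is used. An $\varepsilon$-net in that sense is also one in ours.)

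**Theorem 3.** *For $0<r<D$ there is $\varepsilon>0$ with the following property. If $\mathcal G$ is an $\varepsilon$-net of $r$-dimensional subspaces of $\mathbb R^D$, then there is no polyhedral cone $C$ such that $W\cap C$ is an $r$-dimensional face of $C$ for every $W\in\mathcal G$.*

### Previous proofs

The only earlier proofs of these theorems that I know are those of [1]. There Theorem 1 is obtained by three separate reductions.

1. Points are projected to a plane, where the Erdős–Szekeres theorem [4] is quoted.
2. Hyperplanes are cut by a plane, where the theorem for lines of Bárány, Roldán-Pensado and Tóth [2] is quoted. A planar cell is then lifted and truncated to a polytope.
3. The remaining dimensions are reduced to points by lifting supporting hyperplanes from $A$.

The longest part of [1] is the proof of Theorem 3. It constructs almost orthogonal vectors on the boundary of $C$ and pushes them into the interior. It then estimates two determinants and the solution of a perturbed linear system.

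### What is new

**One argument for Theorem 1.** A single lemma produces an $n\times n$ matrix with zero diagonal and positive entries elsewhere. This matrix certifies convex position when $k\le d-2$, and its transpose does so when $k=d-1$. The same polytope construction then serves for every $k$. Neither planar theorem is quoted, and no convex polygons or cells of arrangements are needed.

The gain here is structural, and the ingredients are known. The lemma is a form of the cups–caps theorem [4] (see also [3], and [2] for lines), which we prove by the pigeonhole argument of Moshkovitz and Shapira [6]. Thickening points to small polytopes is taken from [1].

**A different argument for Theorems 2 and 3.** We show that the coordinate $k$-subspaces, together with the affine hulls of the $k$-faces of the cross-polytope, are not in convex position, even after a small perturbation. For lines in $\mathbb R^3$, these are the three axes and the twelve edge lines of the octahedron. The proof chooses a minimal set of coordinates and reads off signs. It needs no estimates.

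For $k=d-1$ this family appears at the end of [1]. To my knowledge, its extension to all $k$ and the minimal-set argument are new.

Sections 2 and 3 contain the complete proofs. Section 4 only discusses constants.

## 2. Proof of Theorem 1

**Lemma 4.** *Let $n\ge2$ and $N>\binom{2n-4}{n-2}$. Let $g_1,\dots,g_N$ be affine functions on $\mathbb R^m$. Suppose that $H_{ij}=\{g_i=g_j\}$ is a hyperplane for all $i\ne j$, and that $H_{ij}\ne H_{jl}$ for distinct $i,j,l$. Then there are an $n$-element set $I\subseteq[N]$, points $z_i$ for $i\in I$, and a sign $\sigma=\pm1$ such that*
$$M_{ij}:=\sigma\bigl(g_j(z_i)-g_i(z_i)\bigr)>0\qquad\text{for all distinct }i,j\in I.$$

*Proof.* Take a line parallel to none of the $H_{ij}$. Translate it off the finitely many flats of codimension two in which two of these hyperplanes meet. Identify the line with $\mathbb R$ and restrict the functions to it. Their slopes are distinct, and we number them so that the slopes decrease. For $i<j$, the functions $g_i$ and $g_j$ agree at one point $t_{ij}$, and
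$$g_i<g_j\ \text{ to the left of }t_{ij},\qquad g_i>g_j\ \text{ to the right of }t_{ij}.\tag{1}$$
By the choice of the line, $t_{ij}\ne t_{jl}$ for $i<j<l$.

Call a sequence $i_1<\dots<i_s$ *rising* if $t_{i_1i_2}<t_{i_2i_3}<\cdots$, and *falling* if $t_{i_1i_2}>t_{i_2i_3}>\cdots$. A pair is both. We claim that some sequence of $n$ terms is rising or falling.

Suppose not. Label each pair $i<j$ by $\lambda_{ij}=(a,b)\in[n-2]^2$, where $a+1$ and $b+1$ are the largest numbers of terms in a rising and in a falling sequence ending with $i,j$. Using the coordinatewise order, put
$$D_j=\{\lambda\in[n-2]^2:\ \lambda\le\lambda_{ij}\text{ for some }i<j\}.$$
If $i<j<l$, then appending $l$ extends either every rising or every falling sequence ending with $i,j$. So $\lambda_{jl}\not\le\lambda_{ij}$. Hence $\lambda_{jl}\in D_l\setminus D_j$ whenever $j<l$, and $D_1,\dots,D_N$ are distinct. But each $D_j$ is closed downwards, so it is determined by its boundary, a lattice path with $n-2$ horizontal and $n-2$ vertical steps. There are only $\binom{2n-4}{n-2}$ such paths. This proves the claim.

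Let $I$ be the sequence found, and rename its terms $1,\dots,n$. If it is rising, choose
$$z_1<t_{12}<z_2<t_{23}<\dots<t_{n-1,n}<z_n.$$
By (1), at $z_i$ we have $g_1>\dots>g_i<\dots<g_n$, so $\sigma=1$ works. If it is falling, reverse both chains of inequalities and take $\sigma=-1$. ∎

*Proof of Theorem 1.* We first find an $n$-element set $I$, points $p_i\in U_i$ and affine functions $f_i$ on $\mathbb R^d$ such that
$$f_i=0\ \text{ on }U_i,\qquad f_i(p_j)>0\qquad(i,j\in I,\ i\ne j).\tag{2}$$

If $k\le d-2$, put the origin in $A$ and let $g_i(z)=\langle a_i,z\rangle$ for $z\in A$. Then $H_{ij}$ has normal $a_i-a_j$. No three of the $a_i$ are collinear, so Lemma 4 applies. The flats $A$ and $U_i$ have complementary dimensions and meet only in $a_i$, so there is a projection $\pi_i$ onto $A$ parallel to $U_i$. Set
$$p_i=a_i,\qquad f_i(x)=\sigma\langle\pi_i(x)-a_i,\,z_i\rangle .$$
Then $f_i$ vanishes on $U_i$, and $f_i(p_j)=M_{ij}$.

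If $k=d-1$, choose coordinates in which each $U_i$ is the graph of an affine function $g_i$ on $\mathbb R^{d-1}$. Any two of the hyperplanes meet in a $(d-2)$-flat that lies on no third one. (For $d=2$ this is the definition of general position. For $d\ge3$ any three normals are independent.) So Lemma 4 applies. Set
$$p_i=(z_i,g_i(z_i)),\qquad f_i(z,h)=\sigma\bigl(g_i(z)-h\bigr).$$
Then $f_i$ vanishes on $U_i$, and $f_i(p_j)=M_{ji}$. Thus (2) holds for every $k$.

For $j\in I$, take a small $k$-simplex $Q_j\subseteq U_j$ containing $p_j$, on which all $f_i$ with $i\ne j$ are positive. Every $f_i$ is positive at the centroid of the $p_j$, and hence on a small $d$-simplex $Q_0$ around it. The convex hull $P$ of these $n+1$ simplices is a $d$-dimensional polytope. Each $f_i$ is nonnegative on $P$ and vanishes there exactly on $Q_i$. Since $Q_i\subseteq U_i\subseteq\{f_i=0\}$, the set $U_i\cap P=Q_i$ is a $k$-dimensional face of $P$. ∎

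## 3. Proof of Theorems 2 and 3

Fix $0\le k<d$, where $d=1$ is now allowed. For $T\subseteq[d]$, let $\mathbb R^T\subseteq\mathbb R^d$ be the span of the basis vectors $e_i$ with $i\in T$. Let $\mathcal F$ consist of the $k$-flats $\mathbb R^T$ with $|T|=k$ and the $k$-flats
$$U(S,\delta)=\Bigl\{x\in\mathbb R^S:\ 1+\sum_{i\in S}\delta_ix_i=0\Bigr\},\qquad S\subseteq[d],\quad |S|=k+1,\quad \delta\in\{\pm1\}^S.$$
The latter are the affine hulls of the $k$-faces of the cross-polytope.

We work in $\mathbb R^{d+1}$ with coordinates $x_0,\dots,x_d$. For a flat $U\subseteq\mathbb R^d$, let $\widehat U$ be the linear span of $\{1\}\times U$. Let $E_T$ be the span of $e_0$ and the $e_i$ with $i\in T$. Then
$$\widehat{\mathbb R^T}=E_T,\qquad \widehat{U(S,\delta)}=\Bigl\{x\in E_S:\ x_0+\sum_{i\in S}\delta_ix_i=0\Bigr\}.$$

We use one consequence of the definition of a face. Let $W$ be a nonzero proper subspace, and suppose that $W\cap C$ is a face of a polyhedral cone $C$, of the same dimension as $W$. Then there are unit vectors $x,y$ with
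$$x\in W\cap C,\qquad y\perp W,\qquad \langle y,\cdot\rangle\ge0\ \text{ on }C.\tag{3}$$
Indeed, the face spans $W$, so we can take for $y$ the inner normal of a supporting hyperplane containing the face. If the face is $C$ itself, any unit normal of $W$ will do.

**Proposition 5.** *There is $\varepsilon>0$ with the following property. For each $U\in\mathcal F$, let $W_U$ be a $(k+1)$-dimensional subspace at distance less than $\varepsilon$ from $\widehat U$. Then there is no polyhedral cone $C\subseteq\{x_0\ge0\}$ such that every $W_U\cap C$ is a $(k+1)$-dimensional face of $C$.*

*Proof.* Suppose that there are counterexamples with $\varepsilon\to0$. In each, choose vectors as in (3) for all the $W_U$, and pass to a subsequence along which these vectors converge. The limits are unit vectors $x^U,y^U$ satisfying
$$x^U\in\widehat U,\qquad x^U_0\ge0,\qquad y^U\perp\widehat U,\qquad \langle y^U,x^V\rangle\ge0\qquad(U,V\in\mathcal F).\tag{4}$$

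Call $T\subseteq[d]$ *bad* if $y^U\perp E_T$ for some $U\in\mathcal F$ contained in $\mathbb R^T$. Every $k$-element set $T$ is bad, as $U=\mathbb R^T$ shows. The set $[d]$ is not bad, since $y^U\ne0$. Among the sets with at least $k$ elements that are not bad, let $T$ be a minimal one. Then $|T|\ge k+1$.

For each $i\in T$, the set $T\setminus\{i\}$ is bad, so some $U\in\mathcal F$ contained in $\mathbb R^{T\setminus\{i\}}$ has $y^U\perp E_{T\setminus\{i\}}$. As $T$ is not bad, this $y^U$ is not orthogonal to $E_T$. Therefore, on $E_T$, the function $\langle y^U,x\rangle$ is a positive multiple of $\delta_ix_i$ for some sign $\delta_i$.

With these signs, take any $S\subseteq T$ of size $k+1$, and let $V=U(S,\delta)$. By (4), the vector $x=x^V\in E_S\subseteq E_T$ satisfies
$$x_0\ge0,\qquad \delta_ix_i\ge0\quad(i\in S),\qquad x_0+\sum_{i\in S}\delta_ix_i=0.$$
So $x=0$, although $x$ is a unit vector. ∎

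*Proof of Theorem 2.* An arbitrarily small perturbation $U\mapsto U'$ puts $\mathcal F$ in general position. For $k=d-1$, perturb the coefficients of the hyperplanes generically. For $k\le d-2$, fix a $(d-k)$-dimensional subspace $A$ complementary to the directions of all the flats, and translate each flat by its own small generic vector of $A$. The intersection points are then generic points of $A$. No three are collinear since $\dim A\ge2$, and they affinely span $A$ since $|\mathcal F|>d$.

Make the perturbation so small that Proposition 5 applies to $W_U=\widehat{U'}$. If the flats $U'$ were in convex position with polytope $P$, then the cone generated by $\{1\}\times P$ would contradict the proposition. ∎

*Proof of Theorem 3.* Put $d=D-1$ and $k=r-1$, and take $\varepsilon$ from Proposition 5. Suppose that a cone $C$ as in the theorem exists for some $\varepsilon$-net $\mathcal G$. By (3), $C$ lies in a half-space $\{\langle y,\cdot\rangle\ge0\}$. Rotations take $\varepsilon$-nets to $\varepsilon$-nets, so we may assume that $C\subseteq\{x_0\ge0\}$. For each $U\in\mathcal F$, choose $W_U\in\mathcal G$ at distance less than $\varepsilon$ from $\widehat U$. This contradicts Proposition 5. ∎

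## 4. Remarks on constants

The theorems in [1] assert only the existence of $N$, of a non-convex family, and of $\varepsilon$. They are therefore proved in full above. The following remarks compare the constants that the proofs give.

**The number of flats in Theorem 1.** For hyperplanes, the bound that [1] imports from [2] is smaller than ours by exactly one.

For $k\le d-2$, our construction accepts any $n$ of the points $a_i$ that are the vertices of a polytope: take $\sigma=1$, and choose $z_i$ so that $\langle\cdot,z_i\rangle$ is minimized on that polytope only at $a_i$. A generic projection to the plane then shows, as in [1], that $\mathrm{ES}(n)$ flats suffice, where $\mathrm{ES}(n)$ is the planar Erdős–Szekeres number. Suk [7] proved $\mathrm{ES}(n)\le2^{n+o(n)}$, and the recent preprint [5] gives $2^{n+O(n^{1/3})}$.

**The number of flats in Theorem 2.** Our family has $\binom dk+2^{k+1}\binom d{k+1}$ members. For $k\le d-2$ the definition of general position also admits parallel flats, and these give a smaller, degenerate example.

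Take the $d-k+2$ flats $\{a\}\times\mathbb R^k$, where $a$ runs over the vertices and the centroid of a full-dimensional simplex in $\mathbb R^{d-k}$. Suppose that they were in convex position with polytope $P$. Then some nonzero affine function $f$, nonnegative on $P$, would vanish on the central flat. It would be constant and nonnegative on each of the other flats. These constants average to zero, so $f\equiv0$, a contradiction.

**The value of $\varepsilon$ in Theorem 3.** Compactness gives no explicit value, whereas the proof in [1] gives one of order $1/D!$. If a value is wanted, a dual form of the almost orthogonal vectors of [1] shows that $\varepsilon=1/(4r)$ suffices.

Suppose that $C$ exists for this $\varepsilon$, and choose $x^W,y^W$ as in (3) for each $W\in\mathcal G$. Define $v_0,\dots,v_r$ successively by $v_j=y^W$, where $W\in\mathcal G$ is within $\varepsilon$ of an $r$-dimensional subspace containing the earlier $v_i$. Then $|\langle v_i,v_j\rangle|<\varepsilon$ for $i\ne j$, so the Gram matrix has its eigenvalues in $[3/4,5/4]$. Thus the map $Bz=(\langle v_i,z\rangle)_{i=0}^r$ satisfies $|Bz|^2\le\frac54|z|^2$ everywhere, and $|Bz|^2\ge\frac34|z|^2$ on the span of the $v_i$.

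Let $L$ be the $r$-dimensional subspace of this span on which the coordinates of $Bz$ sum to zero. Take $W\in\mathcal G$ within $\varepsilon$ of $L$, and $z\in L$ with $|x^W-z|<\varepsilon$. Then $|z|>3/4$. Let $s$ be the sum of the positive coordinates of $Bz$. The negative coordinates, of which there are at most $r$, sum to $-s$. All coordinates of $Bx^W$ are nonnegative, so $s\le\sqrt r\,|B(x^W-z)|$. Hence
$$\frac{27}{64}<|Bz|^2\le2s^2\le\frac52\,r\varepsilon^2=\frac5{32r},$$
a contradiction.
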